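\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[A Short Proof of Rank Selection for Serre's Condition]{A Short Proof of Rank Selection for Serre's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holmes and Lyle that Serre's condition $(S_\ell)$ passes from a balanced simplicial complex to its rank selected subcomplexes. The proof works from the definition of $(S_\ell)$, using one regular sequence and a dimension count. It needs no simplicial homology and no induction. The same argument applies to balanced complexes of arbitrary type, and it recovers the depth bounds of Munkres and Hibi.
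\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and let $k[\Delta]$ be the Stanley-Reisner ring of a simplicial complex $\Delta$. Depth conditions on $k[\Delta]$ place strong restrictions on the combinatorics of $\Delta$. The best known of these conditions is the Cohen-Macaulay property, but several of its consequences persist in part under Serre's condition $(S_\ell)$; see \cite{MT09} for the case of $h$-vectors. This note concerns the behavior of $(S_\ell)$ under rank selection.

A complex $\Delta$ of dimension $d-1$ is \emph{balanced} if its vertex set is partitioned into color classes $V_1,\dots,V_d$, each of which meets every face in at most one vertex. Order complexes of finite posets, colored by height, are the standard examples. For $S\subseteq[d]$, the \emph{rank selected subcomplex} $\Delta_S$ consists of the faces all of whose colors lie in $S$. Stanley \cite{St79} showed that $k[\Delta_S]$ is Cohen-Macaulay whenever $k[\Delta]$ is, and Munkres \cite{Mu84} showed that removing one color lowers the depth by at most one. Holmes and Lyle extended Stanley's theorem as follows.

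\begin{theorem}[\cite{HL21}]\label{main}
Let $\Delta$ be a balanced simplicial complex of dimension $d-1$, and let $S\subseteq[d]$. If $k[\Delta]$ satisfies $(S_\ell)$, then so does $k[\Delta_S]$.
\end{theorem}

Their proof is topological. It begins with Terai's criterion \cite{Te07}, which rests on Hochster's local cohomology formula and translates $(S_\ell)$ into the vanishing of certain homology groups of links. It then uses two Mayer-Vietoris sequences within three nested inductions: on the number of colors removed, on $\ell$, and on the number of vertices deleted. White \cite{Wh22} adapted this proof to relative complexes. The two inner inductions can be avoided by a standard device, the long exact sequence of the pair formed by a complex and the deletion of a color class. The argument that results still depends on Terai's criterion and still removes one color at a time.

We give a direct proof that removes all the unwanted colors at once and does not pass through links. It uses the coloring only to count vertices, so it yields a more general statement. Write $\Delta|_W$ for the subcomplex induced on a set of vertices $W$.

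\begin{theorem}\label{generalintro}
Let $\Delta$ be a simplicial complex of dimension $d-1$, let $W$ be a set of vertices, and let $0\le t\le d$. Suppose that every face of $\Delta$ has at most $d-t$ vertices in $W$ and at most $t$ vertices outside $W$. If $k[\Delta]$ satisfies $(S_\ell)$, then so does $k[\Delta|_W]$.
\end{theorem}

Theorem \ref{main} is the case $W=\bigcup_{i\in S}V_i$ and $t=d-|S|$. The idea is to regard $k[\Delta|_W]$ as a subring of $k[\Delta]$, rather than as a quotient. It is a direct summand, so regular sequences descend to it. The only other thing to check is that a prime of $k[\Delta]$ has height at least that of any prime of the subring which it contains.

The ingredients have a long history. The algebraic study of rank selection, through the grading by colors, goes back to Stanley \cite{St79}. That induced subcomplexes give algebra retracts is well known; see Epstein and Nguyen \cite{EN14}. The descent of regular sequences to a direct summand is the idea behind the theorem of Hochster and Eagon \cite{HE71} on summands of Cohen-Macaulay rings. The closest result we know is Hashimoto's version of that theorem for $(S_\ell)$ \cite{Has23}, which treats pure ring maps with Artinian fibers. The fibers in our setting need not be Artinian (Example \ref{path}), and a count of vertices takes the place of that hypothesis. We have not found this route to Theorem \ref{main} in the literature.

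The note is organized as follows. Section \ref{background} fixes notation and recalls some standard facts. Section \ref{serresection} contains the proofs of Theorems \ref{main} and \ref{generalintro}. The last two sections are not needed for these proofs: Section \ref{depthsection} derives the depth bounds of Munkres and Hibi from the same lemma, and Section \ref{examples} gives two examples.

\section{Background and Notation}\label{background}

Throughout, $\Delta$ is a finite simplicial complex of dimension $d-1$ on a vertex set $V$. The ring $k[\Delta]$ is the quotient of $A=k[x_v\mid v\in V]$ by the monomials $\prod_{v\in G}x_v$ with $G\notin\Delta$. For a face $F$, let $P_F$ be the prime $(x_v\mid v\notin F)$ of $k[\Delta]$, so that $k[\Delta]/P_F$ is a polynomial ring in $|F|$ variables. The ring $k[\Delta]$ is reduced and has dimension $d$, and its minimal primes are the $P_F$ with $F$ a facet \cite[Theorem 5.1.4]{BH98}. We call $\Delta$ \emph{pure} if every facet has $d$ vertices.

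\begin{defn}
A Noetherian ring $R$ satisfies $(S_\ell)$ if $\depth R_\q\ge\min\{\ell,\dim R_\q\}$ for every $\q\in\Spec R$.
\end{defn}

Reduced rings satisfy $(S_1)$, so our theorems have content only for $\ell\ge2$. We use the basic properties of depth and dimension found in \cite[Sections 1.1--1.2 and Appendix]{BH98}. In particular, if $\mathbf f=f_1,\dots,f_m$ is an $R$-regular sequence contained in a prime $\q$, then
\begin{equation}\label{depthdrop}
\depth R_\q=m+\depth (R/\mathbf fR)_\q ,
\end{equation}
and the last term is zero exactly when $\q$ is an associated prime of $R/\mathbf fR$.

The next fact is classical and is also used in \cite{HL21}; see \cite[Remark 2.4.1]{Ha62} or \cite[Lemma 2.6]{MT09}. We include the usual argument to keep the note self-contained.

\begin{prop}\label{pure}
If $R=k[\Delta]$ satisfies $(S_2)$, then $\Delta$ is pure. Consequently $\dim R_\q=d-\dim R/\q$ for every $\q\in\Spec R$.
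\end{prop}

\begin{proof}
Suppose $\Delta$ is not pure. Let $I$ be the intersection of the $P_F$ over the facets of size $d$, let $J$ be the intersection over the remaining facets, and let $\q$ be a prime minimal over $I+J$. Then $\q\supseteq P_F+P_G$ for some facets with $|G|<|F|=d$. Since $G\not\subseteq F$, we get $\dim R_\q\ge|F\setminus G|\ge2$. Localize the exact sequence
\[0\to R\to R/I\oplus R/J\to R/(I+J)\to0\]
at $\q$. The middle term has positive depth, because its associated primes are minimal primes of $R$. The last term is nonzero of finite length. The depth lemma gives $\depth R_\q\le1$, contradicting $(S_2)$.

Thus $R/P$ is a polynomial ring in $d$ variables for every minimal prime $P$, and the dimension formula follows from the one for polynomial rings.
\end{proof}

\section{Rank Selection for Serre's Condition}\label{serresection}

We first compare the primes of $k[\Delta]$ with those of the ring of an induced subcomplex. No depth hypothesis is needed for this.

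\begin{lem}\label{key}
Let $W\subseteq V$, and suppose that every face of $\Delta$ has at most $t$ vertices outside $W$. Set $R=k[\Delta]$ and $B=k[\Delta|_W]$. For every $\p\in\Spec B$ there is a $\q\in\Spec R$ such that
\[\depth R_\q\le\depth B_\p\qquad\text{and}\qquad\dim R/\q\le\dim B/\p+t.\]
\end{lem}

\begin{proof}
The ring $B$ is the subring of $R$ generated by the $x_v$ with $v\in W$, and setting the other variables to zero gives a ring map $R\to B$ that fixes $B$. Applying this map shows that $IR\cap B=I$ for every ideal $I$ of $B$. In other words, $B/I$ embeds in $R/IR$. In particular, $\p R\ne R$.

Choose an $R$-regular sequence $\mathbf f=f_1,\dots,f_m$ of elements of $\p$ that cannot be extended within $\p$. The embeddings for $I=(f_1,\dots,f_j)$, $0\le j<m$, show that $\mathbf f$ is also $B$-regular, so $m\le\depth B_\p$. By maximality, each element of $\p$ is a zerodivisor on $R/\mathbf fR$, and so lies in one of the finitely many associated primes of this $R$-module. By prime avoidance in $B$, one of these primes, say $\q$, contains $\p$. Now \eqref{depthdrop} gives $\depth R_\q=m\le\depth B_\p$.

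The variables not in $\q$ have nonzero product, so their indices form a face of $\Delta$. At most $t$ of these indices lie outside $W$. Since $\p\subseteq\q$, it follows that $R/\q$ is a quotient of a polynomial ring in $t$ variables over $B/\p$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generalintro}]
We may assume $\ell\ge2$. Keep the notation of Lemma \ref{key}, let $\p\in\Spec B$, and take $\q$ as in that lemma. Faces of $\Delta|_W$ have at most $d-t$ vertices, so $\dim B\le d-t$. By Proposition \ref{pure},
\[\dim R_\q=d-\dim R/\q\ \ge\ (d-t)-\dim B/\p\ \ge\ \dim B-\dim B/\p\ \ge\ \dim B_\p .\]
Therefore
\[\depth B_\p\ \ge\ \depth R_\q\ \ge\ \min\{\ell,\dim R_\q\}\ \ge\ \min\{\ell,\dim B_\p\}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A face has at most $|S|$ vertices with color in $S$ and at most $d-|S|$ other vertices. So Theorem \ref{generalintro} applies with $W=\bigcup_{i\in S}V_i$ and $t=d-|S|$.
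\end{proof}

The same count covers the balanced complexes of type $(a_1,\dots,a_r)$ introduced in \cite{St79}.

\begin{cor}\label{typea}
Let $V_1,\dots,V_r$ be a partition of $V$, and let $a_1,\dots,a_r$ be positive integers with sum $d$ such that $|F\cap V_i|\le a_i$ for every face $F$ and every $i$. If $k[\Delta]$ satisfies $(S_\ell)$, then so does $k[\Delta|_W]$ for every union $W$ of classes $V_i$.
\end{cor}

\begin{proof}
In Theorem \ref{generalintro}, let $t$ be the sum of the $a_i$ over the omitted classes.
\end{proof}

\begin{remark}
Holmes and Lyle deduce Theorem \ref{main} from a lemma on deleting an \emph{excellent} set, that is, a set $J\subseteq V$ meeting every facet in exactly one vertex. That lemma is the case $W=V\setminus J$, $t=1$ of Theorem \ref{generalintro}.
\end{remark}

\section{Rank Selection for Depth}\label{depthsection}

Write $\depth k[\Delta]$ for the depth at the graded maximal ideal. Lemma \ref{key} also bounds this number. For $t=1$, the following result is due to Munkres \cite{Mu84} when $V\setminus W$ is a color class, and to Hibi \cite{Hi91} in general.

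\begin{prop}\label{depthbound}
If every face of $\Delta$ has at most $t$ vertices outside $W$, then
\[\depth k[\Delta|_W]\ge\depth k[\Delta]-t.\]
\end{prop}

\begin{proof}
Apply Lemma \ref{key} to the graded maximal ideal of $B$. This gives a prime $\q$ of $R$ with $\depth R_\q\le\depth B$ and $\dim R/\q\le t$. Let $Q$ be its preimage in $A$, so that $\dim A_Q\ge|V|-t$. By the Auslander-Buchsbaum formula,
\[\depth R_\q=\dim A_Q-\pd_{A_Q}R_\q\ \ge\ |V|-t-\pd_AR=\depth R-t.\qedhere\]
\end{proof}

\section{Examples}\label{examples}

The retraction by itself does not preserve $(S_\ell)$. The following example, taken from \cite[Section 3]{EN14}, shows that the bound $d-t$ in Theorem \ref{generalintro} cannot be raised by one.

\begin{example}
Let $\Delta$ be the cycle with consecutive vertices $1,\dots,5$, and let $W=\{1,3,4\}$. Then $k[\Delta]$ is Cohen-Macaulay with $d=2$. Every face has at most $t=1$ vertex outside $W$ and at most two vertices in $W$. The complex $\Delta|_W$ is the disjoint union of a vertex and an edge, so its ring fails $(S_2)$.
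\end{example}

Our last example illustrates the choice of $\q$ in Lemma \ref{key}. It also shows that Theorem \ref{main} is not an instance of flat descent, or of descent along maps with Artinian fibers.

\begin{example}\label{path}
Let $\Delta$ be the path with edges $\{1,2\},\{2,3\},\{3,4\}$, and let $W$ be the color class $\{1,3\}$. Then
\[B=k[x_1,x_3]/(x_1x_3)\ \subseteq\ R=k[x_1,x_2,x_3,x_4]/(x_1x_3,x_1x_4,x_2x_4).\]
This extension is not flat: the annihilator of $x_1$ in $B$ is $x_3B$, while its annihilator in $R$ contains $x_4\notin x_3R$. The fiber over $\p=(x_1,x_3)$ is $k[x_2,x_4]/(x_2x_4)$, which has dimension one.

Here $\depth B_\p=1$. The preimage of $\p$ under the retraction is the graded maximal ideal of $R$, where the depth is $2$, so it cannot serve as $\q$. The proof of Lemma \ref{key}, with $\mathbf f=x_1+x_3$, produces instead $(x_1,x_2,x_3)$ or $(x_1,x_3,x_4)$. At each of these primes $R$ has depth and dimension one.
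\end{example}

\end{document}
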